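\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\dd{\mathrm{d}}
\def\ee{\mathrm{e}}
\def\ad{\mathrm{ad}}
\def\supp{\operatorname{supp}}
\def\im{\operatorname{im}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\bp{\mathbf{p}}
\def\bq{\mathbf{q}}
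\def\bb{\mathbf{b}}
\def\bc{\mathbf{c}}
\def\be{\mathbf{e}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}

\title{Causal massive gravity needs infinitely many fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent It is shown that, in a causal and ghost-free classical field theory with finitely many fields, a massive spin-$2$ particle can neither have a cubic self-interaction nor couple to gravity. The other fields may have arbitrary masses and spins, and the Lagrangian may have any finite order. Causality and the absence of ghosts are imposed only on linear perturbations of weak plane-fronted waves, together with a polynomial bound in the zero amplitude limit. They are formulated by means of retarded/advanced trivializations, so no gauge fixing or hyperbolic reduction is needed. The only cubic couplings that survive are those to two particles of equal mass and spin at most $1$, and these do occur under our hypotheses.
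\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
Interacting massive particles of spin $2$ occur in Kaluza-Klein theory and in string theory, in both cases as members of an infinite tower. It is an old question whether the tower is necessary, see \cite{DPS}. The question gained weight with the construction of massive gravity \cite{dRGT} and of bi- and multi-metric gravity \cite{HR,HinR}, which have finitely many fields. The spin-$2$ conjecture of \cite{KLP} predicts, on the contrary, that a gravitating massive spin-$2$ particle always comes with infinitely many other states.

The standard test for such theories is that of Camanho, Edelstein, Maldacena and Zhiboedov \cite{CEMZ}, who require that a signal crossing a shock wave does not gain time. It has been used to argue against finitely many massive particles of spin greater than $2$ \cite{AKT}. For spin $2$ it restricts the cubic vertices, but special models of massive and bimetric gravity pass it \cite{CLR,HJR,BHJR}. Other negative results concern particular models \cite{DW,BIRR}, or start from a prescribed high-energy growth of scattering amplitudes \cite{BHR,BH}. The closest one is due to Kundu, Palti and Quirant \cite{KPQ}. Assuming the classical Regge growth conjecture of \cite{CRG}, they exclude a gravitational theory with a single massive spin-$2$ particle and no higher spins. (See \cite{Quirant} for a related study of dimensional reduction.) We are not aware of an argument from causality, rigorous or not, that covers an arbitrary finite spectrum.

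The purpose of this paper is to give one. We consider any Poincar\'e invariant Lagrangian with finitely many fields in dimension $D\geq 4$ whose vacuum is stable. A massive spin-$2$ particle then generates exact plane-fronted waves. We make three assumptions about linear perturbations of such a wave, of small amplitude $\epsilon$ and with a profile of mean zero. Their energy is non-negative, they gain at most a time $O(\epsilon^2)$ in crossing the wave, and their size is bounded by some power of $1/\epsilon$. The second assumption permits time advances of the size found in general relativity and in Kaluza-Klein theory, and it does not require a common light cone for all fields. Our main result (Theorem \ref{thm:main}) is that \emph{the three-point amplitude of the massive spin-$2$ particle with two further particles vanishes, unless these have equal masses and spin at most $1$}. Hence the particle has no cubic self-interaction, and it cannot occur in a generally covariant theory with a graviton (Corollary \ref{cor:gravity}).

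A first obstacle is to say what propagation means in this generality. The linearized equations have constraints and gauge symmetries, and there is no hyperbolic form to appeal to. Here we use the key idea of Benini, Bruinsma and Schenkel \cite{BBS}, developed further in \cite{BMS}. They replace Green's operators by \emph{retarded/advanced trivializations}, which are contracting homotopies of the complex of linear observables with one-sided supports, and they obtain the Poisson structure from the difference of the two. Since the choice of homotopy drops out on cycles, we can state the hypotheses for an unknown trivialization and then compute with an explicit, non-covariant and approximate substitute.

The mechanism behind the theorem is simple. A wave displaces a fast probe by an amount given by a Hermitian matrix $\ms M$. If anything mixes the eigenspaces of $\ms M$, the probe can change eigenspace when the profile changes sign, and so gain a time of order $\epsilon$. Kaluza-Klein theory escapes because a change of eigenvalue is a motion in the internal space, which takes time. This picture is not a proof, since it concerns frequencies of order $1/\epsilon$, at which unknown interactions could dominate. We instead detect the effect at fourth order in $\epsilon$, where a dispersion relation forces a fourfold commutator to be semidefinite. With finitely many fields this commutator is a traceless matrix, so it vanishes.

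The paper is organized as follows. Section \ref{sec:prelim} fixes the kinematics and the class of theories. In Section \ref{sec:triv} we introduce the trivializations and derive the particle content of a stable vacuum. Section \ref{sec:waves} constructs the exact waves and states our hypotheses (Definition \ref{def:consistent}). In Section \ref{sec:normal} we reduce the linearized equations on a wave to a matrix Schr\"odinger equation. Section \ref{sec:disp} bounds its scattering operator, using a lemma from complex analysis that is proven in Appendix \ref{app:technical}. Section \ref{sec:main} contains the main theorem and a discussion of its limits.

Several ingredients are borrowed. The exactness of waves by a boost weight argument is in the spirit of \cite{HorowitzSteif}, and our waves resemble the gyratons of \cite{FF}. The light-front basis is that of \cite{KS}. The view of a causal medium as a holomorphic contraction is taken from \cite{CEMZ}, and signs of low-energy coefficients are obtained from dispersion relations as in \cite{Adams}. Commutativity of shocks, which appears in Section \ref{sec:main}, was proposed in \cite{KKSZ}. The last step of the proof adapts the rotation argument of \cite{WW}.

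\section{\label{sec:prelim}Preliminaries}

\subsection{Light-front kinematics}
Let $D\geq 4$. On $\bbR^D$ we use coordinates $X=(u,v,x)$, with $x\in\bbR^{D-2}$, in which the Minkowski metric is $\eta=-2\,\dd u\,\dd v+\dd x^2$. With $k:=i\partial_v$ and $\Delta$ the Laplacian in $x$, we have $\square=2ik\partial_u+\Delta$. Momenta are written $p=(k,\omega,\bp)$, so that $\ee^{ip\cdot X}=\ee^{-ikv-i\omega u+i\bp\cdot x}$ and the symbol of $\square$ is $\mu=-p^2=2k\omega-\bp^2$. We set
\[
n:=(0,1,0),\qquad \bar n:=(1,0,0),\qquad p(\mu):=\bar n+\tfrac{\mu}{2}\,n ,
\]
and denote the transverse unit vectors by $\be_1,\be_2,\dots$. The covector $n$ is $-\dd u$. The boosts and null rotations
\[
B_\lambda(k,\omega,\bp)=(\lambda k,\omega/\lambda,\bp),\qquad
T_{\bb}(k,\omega,\bp)=\big(k,\ \omega+\bb\cdot\bp+\tfrac12 k\,\bb^2,\ \bp+k\,\bb\big)
\]
combine to $L:=B_k\,T_{\bp}$, which maps $p(-p^2)$ to $p$ whenever $k\neq0$.

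Finite-dimensional real representations of $SO_0(1,D-1)$ will be complexified without comment. They then carry an action of $SO(D,\bbC)$. Invariant fiber metrics, which may be indefinite, are extended to Hermitian forms $\langle\,\cdot\,,\,\cdot\,\rangle$, antilinear in the first entry. The same symbol denotes integration pairings. A vector has \emph{weight} $w$ if $B_\lambda$ acts on it by $\lambda^{-w}$, so $n$ has weight $1$. In each representation, $L^{\pm1}$ is a polynomial in $\bp$ and $k^{\pm 1}$. We also regard $L$ as an operator, with $\bp=-i\partial_x$. Then $L^\ast=L^{-1}$, and $k^aL^{\pm1}$ is a differential operator for large $a$.

\subsection{Field theories and linear observables}
\begin{defi}\label{def:theory}
A \emph{field theory} consists of two finite-dimensional real representations $V,V'$ of $SO_0(1,D-1)$ with invariant fiber metrics and the following data.
\begin{itemize}
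\item[(i)] A Poincar\'e invariant real Lagrangian for fields $\phi:\bbR^D\to V$. It is a smooth function of a finite jet of $\phi$, defined near the zero jet, and its Euler-Lagrange expression $\cE$ satisfies $\cE(0)=0$. The linearization of $\cE$ at $\phi$ is denoted by $P[\phi]$.
\item[(ii)] A Poincar\'e covariant linear differential operator $Q[\phi]:C^\infty(V')\to C^\infty(V)$, with coefficients of the same kind, that satisfies the Noether identity $Q[\phi]^\ast\,\cE(\phi)=0$.
\end{itemize}
We write $P_0=P[0]$ and $Q_0=Q[0]$, and require that $Q_0$ generates all gauge symmetries of $P_0$: each polynomial vector $y(p)$ with $P_0(p)\,y(p)\equiv0$ equals $Q_0(p)\,y'(p)$ for a polynomial $y'$.
\end{defi}

The case $V'=0$ is allowed. Fermions can be set to zero and will play no role. The operator $P[\phi]$ is formally self-adjoint, and for each solution $\phi$ we obtain as in \cite{BBS} the complex of linear observables
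\begin{equation}\label{eqn:complex}
\stackrel{(-1)}{C^\infty(V')}\ \xleftarrow{\ Q[\phi]^\ast\ }\ \stackrel{(0)}{C^\infty(V)}\ \xleftarrow{\ P[\phi]\ }\ \stackrel{(1)}{C^\infty(V)}\ \xleftarrow{\ Q[\phi]\ }\ \stackrel{(2)}{C^\infty(V')} ,
\end{equation}
with supports to be specified. For reducible gauge symmetries it is continued on both sides in the usual way. Only degree $0$ will enter our proofs.

By covariance, $P_0=L\,\ms P(\square)\,L^{-1}$ and $Q_0=L\,\ms Q(\square)\,L^{-1}$, where $\ms P(\mu):=P_0(p(\mu))$ and $\ms Q(\mu):=Q_0(p(\mu))$ are polynomials in one variable. Adjoints of such polynomials are taken coefficient-wise. We fix a Smith normal form
\begin{equation}\label{eqn:smith}
\ms P=\ms X\ \mathrm{diag}(\pi_1,\dots,\pi_\ell,0,\dots,0)\ \ms Y ,
\end{equation}
with $\pi_i\neq 0$ and with $\ms X,\ms Y$ invertible over $\bbC[\mu]$.

\begin{lem}\label{lem:smith}
The rows of $\ms X^{-1}$ after the $\ell$-th are $\bbC[\mu]$-linear combinations of the rows of $\ms Q^\ast$. The module $\ker\ms Q^\ast\subseteq V[\mu]$ is generated by the first $\ell$ columns of $\ms X$.
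\end{lem}
\begin{proof}
Such a row $\ms y$ satisfies $\ms y\ms P=0$, so $P_0$ annihilates the polynomial $k^aL\,\ms y^\ast(-p^2)$. Apply the last condition in Definition \ref{def:theory} and restrict to $p=p(\mu)$. This proves the first claim and shows that $\ker\ms Q^\ast$ lies in the span of the first $\ell$ columns. Conversely, $\pi_i$ times the $i$-th column lies in $\im\ms P\subseteq\ker \ms Q^\ast$.
\end{proof}

\section{\label{sec:triv}Trivializations, particles and amplitudes}
A general field theory has no distinguished metric. To express that weak backgrounds propagate signals at a finite speed, we use cones that are wider than those of $\eta$. Let $t=(u+v)/\sqrt2$ and $y=((v-u)/\sqrt2,x)$, and let $J^\pm$ denote the causal future/past for $-4\,\dd t^2+\dd y^2$. We work on $\bbR^D$ or on the double cone
\[
\cO:=\{2|t|+|y|<6\}.
\]
The following is the notion of \cite{BBS}, with the support condition of \cite{BMS}.

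\begin{defi}\label{def:triv}
Let $\phi$ be a solution on $\bbR^D$ or $\cO$, and let $K$ be a compact subset. A \emph{retarded/advanced trivialization} is a contracting homotopy $\Lambda^\pm$ of the subcomplex of \eqref{eqn:complex} of sections supported in $J^\pm(K)$. We call $\phi$ \emph{Green hyperbolic} if both exist for every $K$.
\end{defi}

A \emph{source} is a compactly supported $0$-cycle $f$. If $\supp f\subseteq K$, then $P[\phi]\Lambda^\pm f=f$. Hence
\begin{equation}\label{eqn:green}
\langle f',\psi\rangle=\langle\Lambda^-f',P[\phi]\,\psi\rangle
\end{equation}
for each source $f'$ and each smooth $\psi$ supported in the future of a compact set, and similarly with future and past exchanged. So $\langle f',\Lambda^\pm f\rangle$ does not depend on the trivialization, and it can be computed from any retarded/advanced solution of $P[\phi]\psi=f$. The Poisson structure of \cite{BBS} restricts on sources to
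\[
\tau(f',f):=\langle f',\Lambda^+f-\Lambda^-f\rangle ,
\]
cf.\ also \cite{HS}. If $\partial_v\phi=0$, then $k$ preserves sources and we define the \emph{energy form}
\[
(f',f):=-2i\,\tau(f',kf).
\]
Up to normalization, $(f,f)$ is the canonical energy with respect to $\partial_v$ of the solution radiated by $f$. The overall sign of $\cE$ is chosen such that a Klein-Gordon field has $P_0=m^2-\square$.

\begin{defi}
The vacuum is \emph{stable} if $\phi=0$ is Green hyperbolic on $\bbR^D$ and its energy form $(\,\cdot\,,\,\cdot\,)_0$ is positive semidefinite.
\end{defi}

From now on the vacuum is assumed to be stable. For $\mu_0\in\bbC$, let $\cW_{\mu_0}:=\ker\ms P(\mu_0)/\im\ms Q(\mu_0)$ be the space of polarizations modulo pure gauge. It is a representation of the little group of $p(\mu_0)$. For $\mu_0,\mu_0'\geq0$, $e\in\ker\ms P(\mu_0)$ and $e'\in\ker\ms P(\mu_0')$, we set
\begin{equation}\label{eqn:je}
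\ms j_e(\mu):=\frac{\ms P(\mu)\,e}{\mu_0-\mu}\ \in\ \ker\ms Q^\ast,\qquad (e',e)_\cW:=\langle e',\ms j_e(\mu_0')\rangle .
\end{equation}
The form vanishes for $\mu_0'\neq\mu_0$ and equals $-\langle e',\ms P'(\mu_0)e\rangle$ for $\mu_0'=\mu_0$.

\begin{propo}\label{prop:vacuum}
\begin{itemize}
\item[a)] The roots of each $\pi_i$ are simple and lie in $[0,\infty)$.
\item[b)] The space $\cW:=\bigoplus_{\mu_0}\cW_{\mu_0}$ is finite-dimensional. The form \eqref{eqn:je} is a positive definite inner product on it, invariant under the little groups.
\item[c)] Each element of $\ker \ms Q^\ast$ is, modulo $\ms P\,V[\mu]$, a sum of elements $\ms j_e$. The $e$ may be taken from any fixed linear choice of representatives for $\cW$.
\end{itemize}
\end{propo}
\begin{proof}
Fix a large $a$. Each $\ms z\in\ker\ms Q^\ast$ and each test function $\alpha$ define a source $f(\ms z,\alpha):=k^aL\,\ms z(\square)\,\alpha$. Let $G^\pm_{\mu_0}$ be the Green's operators of $\mu_0-\square$ and $G_{\mu_0}=G^+_{\mu_0}-G^-_{\mu_0}$. If $\ms P\ms y=(\mu_0-\mu)\,\ms z$ with $\ms y\in V[\mu]$, then $k^aL\,\ms y(\square)\,G^\pm_{\mu_0}\alpha$ is a retarded/advanced solution for this source. Therefore
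\begin{equation}\label{eqn:tauflat}
\tau\big(f(\ms z',\alpha'),f(\ms z,\alpha)\big)=\langle\ms z'(\bar\mu_0),\ms y(\mu_0)\rangle\ \langle\alpha',k^{2a}G_{\mu_0}\alpha\rangle .
\end{equation}
For $\mu_0\geq0$, $G_{\mu_0}$ is the Fourier multiplier $2\pi i\,\mathrm{sgn}(k)\,\delta(\mu-\mu_0)$, so
\begin{equation}\label{eqn:energyflat}
\big(f(\ms j_{e'},\alpha'),f(\ms j_e,\alpha)\big)_0=(e',e)_\cW\int k^{2a}\ \overline{\widehat{\alpha}'}\,\widehat\alpha\,\Big|_{\omega=(\bp^2+\mu_0)/2k}\ \frac{\dd k\,\dd\bp}{(2\pi)^{D-1}} .
\end{equation}
Thus $(e,e)_\cW\geq0$. If equality holds, the Cauchy-Schwarz inequality and \eqref{eqn:tauflat} give $\langle\ms z'(\mu_0),e\rangle=0$ for all $\ms z'\in\ker\ms Q^\ast$. By Lemma \ref{lem:smith}, $\langle e,\,\cdot\,\rangle$ is then a combination of the rows of $\ms Q^\ast(\mu_0)$, so $e$ is pure gauge. Conversely, pure gauge vectors are null because $\ms Q^\ast\ms j_e=0$. By covariance, the derivative of $\langle e',P_0(p)e\rangle$ at $p(\mu_0)$ vanishes along the mass shell. It therefore equals $-(e',e)_\cW\,\dd\mu$, which proves invariance. If $\mu_0$ is not a root of any $\pi_i$, then $\cW_{\mu_0}=0$ by Lemma \ref{lem:smith}. So b) will follow from a).

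For a), let $\ms y$ be the $i$-th column of $\ms Y^{-1}$ and $\ms z'$ the adjoint of the $i$-th row of $\ms Y$. Then $\pi_i$ divides $\ms P\ms y$, and $\langle\ms z'(\bar\mu),\ms y(\mu)\rangle=1$. Moreover $\ms z'\in\ker\ms Q^\ast$, because a non-zero multiple of it lies in $\im\ms P^\ast=\im\ms P$. Let $\pi_i(\mu_0)=0$. By \eqref{eqn:tauflat}, Cauchy-Schwarz and translation invariance, the function $X\mapsto\langle\alpha'(\,\cdot-X),k^{2a+1}G_{\mu_0}\alpha\rangle$ is bounded. Its spatial support grows linearly in $|t|$, so its spatial Fourier transform grows at most polynomially. This transform is a combination of $\exp(\pm it\sqrt{|\vec p\,|^2+\mu_0})$ with generically non-zero coefficients. Taking $\vec p$ small gives $\mu_0\geq0$. If the root were multiple, differentiating $\ms P\ms y$ at $\mu_0$ would show that $e=\ms y(\mu_0)$ is null. This contradicts $\langle\ms z'(\mu_0),e\rangle=1$.

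For c), let $\ms z\in\ker\ms Q^\ast$. At each root $\mu_0$, the functional $\langle\,\cdot\,,\ms z(\mu_0)\rangle$ descends to $\cW_{\mu_0}$. By b), we can subtract elements $\ms j_e$ from $\ms z$ so that all these functionals vanish. Then $\ms z(\mu_0)\in\im\ms P(\mu_0)$ at each root. By a), the $i$-th component of $\ms X^{-1}\ms z$ is divisible by $\pi_i$ for $i\leq\ell$. The other components vanish by Lemma \ref{lem:smith}, so $\ms z\in\ms P\,V[\mu]$.
\end{proof}

We denote by $\ms m^2$ the operator on $\cW$ that equals $\mu_0$ on $\cW_{\mu_0}$. A \emph{particle} of mass $\sqrt{\mu_0}$ is an irreducible subrepresentation of $\cW_{\mu_0}$. Its \emph{spin} is the largest $|\nu|$ such that $i\nu$ is an eigenvalue of the generator of rotations in the $(\be_1,\be_2)$-plane. By a \emph{massive spin-$2$ particle} we always mean the traceless symmetric $2$-tensor representation of $SO(D-1)$.

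\begin{defi}\label{def:spin2}
A \emph{spin-$2$ field of mass $m>0$} is a real covariant differential operator $\iota$ with constant coefficients, from symmetric $2$-tensors to $V$, such that $P_0(q)\,\iota(q)\,\varepsilon=0$ for all complex $q$ with $q^2=-m^2$ and all traceless $\varepsilon$ transverse to $q$.
\end{defi}

Every massive spin-$2$ particle arises from a complex combination of such fields. Indeed, lift it equivariantly to $\ker\ms P(m^2)$ and extend the lift by covariance to a regular map on the complex mass shell. By complete reducibility this is the restriction of an equivariant polynomial, and we take the real and imaginary parts of the corresponding operator.

Define $\Gamma$ by the first variation of $P$,
\[
\tfrac{\dd}{\dd\epsilon}\big|_{\epsilon=0}\,P[\epsilon\, e_1\ee^{ip_1\cdot X}]\,(e_2\,\ee^{ip_2\cdot X})=\Gamma(e_1,p_1;p_2)\,e_2\ \ee^{i(p_1+p_2)\cdot X}.
\]
Pairing it bilinearly with a vector $e_3$ gives the cubic term of the action, which is symmetric in the three pairs $(e_i,p_i)$, where $p_3=-p_1-p_2$. The \emph{three-point amplitude} is its restriction to $e_i\in\ker P_0(p_i)$, with $p_1,p_2$ complex and linearly independent. There the Noether identity gives $Q_0^\ast(p_1+p_2)\,\Gamma e_2=0$. So the amplitude vanishes if $e_3$, or by symmetry any $e_i$, is pure gauge.

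Fix a spin-$2$ field $\iota$ of mass $m$ and a unit vector $\theta\in\bbR^{D-2}$. Put $\bq=-im\theta$, $p=p(\mu_0)$ and $q=T_{\bq}\,p(\mu_0')-p$, so that $q^2=-m^2$ and $n\cdot q=0$. For $\varepsilon$ traceless and transverse to $q$, define $\cV_\theta(\varepsilon):\cW_{\mu_0}\to\cW_{\mu_0'}$ by
\begin{equation}\label{eqn:vertex}
\big(e',\cV_\theta(\varepsilon)\,e\big)_\cW:=\big\langle e',\,T_{\bq}^{-1}\,\Gamma(\iota(q)\varepsilon,q;p)\,e\big\rangle .
\end{equation}
Letting $\mu_0,\mu_0'$ vary, we obtain endomorphisms of $\cW$,
\[
\ms M_\theta:=\cV_\theta(n\otimes n),\qquad \ms M:=\ms M_{\be_1},\qquad \ms N:=\cV_{\be_1}(n\otimes\be_2+\be_2\otimes n).
\]

\begin{lem}\label{lem:block}
If the block of $\ms M$ between two particles vanishes, then so does their three-point amplitude with $\iota$.
\end{lem}
\begin{proof}
Let $p,q$ be any linearly independent momenta obeying the three mass shell conditions, and let $n'$ be null with $n'\cdot q=0$ and $n'\cdot p=-1$. The triple $(n',p,q)$ has the same Gram matrix as the one in \eqref{eqn:vertex}, with determinant $m^2\neq0$. As $D\geq4$, the two triples are related by $SO(D,\bbC)$. So the amplitude vanishes for $\varepsilon=n'\otimes n'$. The multiples of such $n'$ are dense in the null cone of $q^\perp$, hence these $\varepsilon$ span the transverse traceless tensors.
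\end{proof}

\section{\label{sec:waves}Exact waves and causality}
Let $F=\sum_\theta c_\theta\,\ee^{m\theta\cdot x}$ be a finite sum with real coefficients, over unit vectors with $\theta^1>0$. For two profiles $\rho(u)$ and $\sigma(u)$, the field
\begin{equation}\label{eqn:linearwave}
\phi_1:=\iota\Big(\rho(u)\,F(x)\ n\otimes n+\sigma(u)\,\ee^{mx^1}\,(n\otimes\be_2+\be_2\otimes n)\Big)
\end{equation}
solves $P_0\phi_1=0$. We first complete it to an exact solution.

Let $\cP$ be the polynomial algebra in the symbols $\rho^{(a)},\sigma^{(a)}$, $a\geq0$, with the derivation $\partial$ that represents $\partial_u$. It is graded by the polynomial degree, and also by a \emph{weight}, which is $2+a$ for $\rho^{(a)}$ and $1+a$ for $\sigma^{(a)}$. We write $\cP_{j,w}$ for the part of degree $j$ and weight $w$. It vanishes for $w<j$, and $\cP_{j,j}=\bbC\,\sigma^j$. The map $\partial$ is injective in positive degrees. Let $\cF$ be the span of the functions $x^\alpha\ee^{\bc\cdot x}$ with $\bc$ real and $c^1>0$. A $v$-independent field is \emph{homogeneous} if its component of weight $w$ lies in $\cF\otimes\bigoplus_{j\geq1}\cP_{j,w}$, for each $w$. The field \eqref{eqn:linearwave} is homogeneous of degree $1$.

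On a homogeneous field, only jet coordinates of positive weight are non-zero. A smooth boost-equivariant function of such coordinates is a weighted homogeneous polynomial, as one sees by scaling them to zero and using Taylor's theorem. So $\cE(\phi)$ is again homogeneous, and so are the coefficient tensors of $P[\phi]-P_0$ and $Q[\phi]-Q_0$.

\begin{propo}\label{prop:exact}
There is a real homogeneous field $\phi=\phi_1+\phi_2+\cdots$, with finitely many terms $\phi_j$ of degree $j$, such that $\cE(\phi)=0$.
\end{propo}
\begin{proof}
Suppose that $\cE(\phi_1+\dots+\phi_{j-1})$ vanishes in degrees $<j$, and let $Z$ be its part of degree $j$. The Noether identity gives $Q_0^\ast Z=0$. We have to solve $P_0\phi_j=-Z$, and we may treat each exponent $\bc$ separately.

Functions of $(\omega,\bq)$ that are polynomial in $\omega$ and holomorphic near $\bq=-i\bc$ act on $\bbC[x]\,\ee^{\bc\cdot x}\otimes\cP$. Choose $g_0(\bq)\in SO(D,\bbC)$, holomorphic near $-i\bc$, that maps $p(-\bq^2)$ to $(0,0,\bq)$. Then $g=T_{\omega\be_1/q_1}\,g_0$ maps $p(-\bq^2)$ to $(0,\omega,\bq)$, and $g^{\pm1}$ are polynomial in $\omega$. Conjugation by $g$ turns the problem into $\ms P(\Delta)\phi'=Z'$ with $\ms Q^\ast(\Delta)Z'=0$. By Lemma \ref{lem:smith}, only the first $\ell$ components of $\ms X^{-1}(\Delta)Z'$ can be non-zero. Each $\pi_i(\Delta)$ is surjective on $\bbC[x]\,\ee^{\bc\cdot x}$, so a solution exists. Since $P_0$ is real and respects the gradings, we may pass to its real homogeneous part of degree $j$. The process ends once $j$ exceeds the largest weight in $V$.
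\end{proof}

We call such a $\phi$ a \emph{completion} of \eqref{eqn:linearwave}. Given real $\rho,\sigma\in C^\infty_{\mathrm c}(-1,1)$, let $\phi_\epsilon$ be its value on $(\epsilon\rho,\epsilon\sigma)$. For small $\epsilon$ this is an exact solution on $\cO$. It is independent of $v$ and vanishes for $|u|\geq1$. We probe it from the two vacuum regions
\[
K_\pm:=(\pm2,0,0)+\{2|t|+|y|\leq1\}\ \subset\ \cO\cap\{\pm u>1\}.
\]
Objects associated with $\phi_\epsilon$ carry a subscript $\epsilon$, and $\|\cdot\|_N$ is the $C^N$-norm.

\begin{defi}\label{def:consistent}
The waves of $\iota$ are \emph{causal and ghost-free} if for each $F$ there are a completion and an integer $N$ with the following property. For all real $\rho,\sigma\in C^\infty_{\mathrm c}(-1,1)$ with $\int\rho\,\dd u=0$ there are constants $c,C$ such that, for all small $\epsilon>0$, the solution $\phi_\epsilon$ is Green hyperbolic on $\cO$ and satisfies:
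\begin{itemize}
\item[(i)] \emph{Positive energy:} $(f,f)_\epsilon\geq0$ for all sources $f$ supported in $K_-\cup K_+$.
\item[(ii)] \emph{At most quadratic time advance:} $\tau_\epsilon(f_+,f_-)=0$ for all sources $f_\pm$ supported in $K_\pm$ with
\[
\max\nolimits_{\,\supp f_+}v\ <\ \min\nolimits_{\,\supp f_-}v-c\,\epsilon^2 .
\]
\item[(iii)] \emph{Polynomial bound:} for some choice of $\Lambda^-_\epsilon$, one has $|\langle\Lambda_\epsilon^-f,g\rangle|\leq C\epsilon^{-N}\|f\|_N\|g\|_N$ for all sources $f$ supported in $K_+$ and all $g\in C^\infty_{\mathrm c}(\cO,V)$.
\end{itemize}
\end{defi}

Since $J^-(K_-)\cap K_+=\emptyset$, we have $\tau_\epsilon(f_+,f_-)=\langle\Lambda^-_\epsilon f_+,f_-\rangle$. Since $J^+(K_\pm)\cap J^-(K_\pm)=K_\pm$ and $P_\epsilon=P_0$ near $K_\pm$, the identity \eqref{eqn:green} shows that $\tau_\epsilon=\tau_0$ on two sources in the same region $K_\pm$.

\begin{ex}\label{ex:metric}
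Condition (ii) holds if signals stay within the light cones of a metric $g[\phi]$ that depends smoothly and covariantly on a finite jet, with $g[0]=\eta$. Indeed, homogeneity gives $g[\phi_\epsilon]=\eta+2H\,\dd u^2+2\epsilon\,\sigma\,a_i(x)\,\dd u\,\dd x^i$, where
\[
H=\epsilon\,\big(\rho\,H_1(x)+\sigma' H_2(x)\big)+\epsilon^2\sigma^2H_3(x).
\]
Along a future-directed timelike curve parametrized by $u$, we have $v'>\frac12|x'|^2+\epsilon\sigma\,a\cdot x'+H$. As $\int\rho=0$, an integration by parts bounds the increase of $v$ from below by
\[
\int_{-1}^1\big(\tfrac12|x'|^2-C\epsilon\,|x'|-C\epsilon^2\big)\,\dd u\ \geq\ -c\,\epsilon^2 .
\]
The same computation applies when $x$ includes the coordinates of an internal torus. So (ii) is also obeyed by the massive gravitons of Kaluza-Klein theory. Note that $\partial_v$ is a null Killing field of $g[\phi_\epsilon]$, so (i) is the usual positivity of energy.
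\end{ex}

\begin{ex}\label{ex:sharp}
Take a free Fierz-Pauli field $h$. Add scalar, Maxwell or Proca $p$-form fields, each minimally coupled to a metric $\eta+\gamma h$ with its own constant $\gamma$. The waves \eqref{eqn:linearwave} with vanishing matter fields are exact, and the linearization about them is the direct sum of the free Fierz-Pauli theory and the matter theories. The trivializations are built from Green's operators of normally hyperbolic operators that depend smoothly on $\epsilon$, as in \cite{BBS,BMS}, which gives (iii). Condition (i) follows from the dominant energy condition, and (ii) from Example \ref{ex:metric} applied to each summand. Hence our hypotheses allow non-zero couplings to particles of spin at most $1$, and they allow several different light cones.
\end{ex}

\section{\label{sec:normal}Normal form and scattering operator}
Fix $F$ and a completion $\phi$. This section is purely algebraic. Let $\cD$ be the algebra of differential operators in $x$ with smooth coefficients, and set
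\[
\cB_j:=\bigoplus_w k^w\,\cP_{j,w}\otimes\cD,\qquad \cA_j:=\bigoplus_{a\geq0}\cB_j\,(k\partial_u)^a=\bigoplus_{a\geq0}\cB_j\,\square^a .
\]
The $\cA_j$ form a graded algebra. A term $Z\,\partial_u^a k^b$ of $P[\phi]$, with $Z\in\cP_{j,w}\otimes\cD$, raises the weight in $V$ by $w+a-b$. Conjugation by $B_k$ multiplies it by $k^{w+a-b}$. Hence $\widetilde P:=L^{-1}P[\phi]L$ has entries in $\bigoplus_j\cA_j$, and so does $\widetilde Q^\ast:=L^{-1}Q[\phi]^\ast L$.

Choose a bigraded complement $\cP^{\mathrm{red}}$ of $\partial\cP$ in $\cP$ that contains $\rho$, and define $\cB_j^{\mathrm{red}}\subseteq\cB_j$ accordingly. Choose representatives $\ms e:\cW\to V$ and let $\ms j$ be the matrix with the columns \eqref{eqn:je}. Thus $\ms P(\square)\,\ms e=\ms j(\square)\,\ms K_0$, where $\ms K_0:=\ms m^2-\square$.

\begin{propo}\label{prop:normal}
There are formal series
\[
\ms E=\ms e+\sum_{j\geq1}\ms E_j,\qquad \ms J=\ms j(\square)+\sum_{j\geq1}\ms J_j,\qquad \ms K=\ms K_0+\sum_{j\geq1}\ms W_j ,
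\]
with $\ms E_j,\ms J_j\in\mathrm{Hom}(\cW,V)\otimes\cA_j$ and $\ms W_j\in\mathrm{End}(\cW)\otimes\cB_j^{\mathrm{red}}$, such that $\widetilde P\,\ms E=\ms J\,\ms K$. One can take $\ms W_1=k^2\rho\,\ms A+k\sigma\,\ms B$, where
\begin{equation}\label{eqn:AB}
\ms A=\sum_\theta c_\theta\,\ee^{m\theta\cdot x}\,\ms M_\theta,\qquad \ms B=\ee^{mx^1}\big(\ms N+2i\,\ms M\,\partial_2\big).
\end{equation}
\end{propo}
\begin{proof}
For $j\geq1$, identify the left $\bbC[\square]$-module $\cA_j/\cA_j(\mu_0-\square)$ with $\cB_j$. The action is
\[
\square\cdot Z=2ik\,\partial Z+[\Delta,Z]+\mu_0Z .
\]
The first term is injective and raises the weight, while the others preserve it. So the module is torsion-free, hence flat. Descending induction on the weight also gives
\begin{equation}\label{eqn:reduce}
\cB_j=\cB_j^{\mathrm{red}}+(\mu_0'-\square)\cdot\cB_j\qquad\text{for every }\mu_0' .
\end{equation}

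Suppose that the terms of degree $<j$ have been found, and let $\ms Z$ be the part of degree $j$ of $\widetilde P\ms E-\ms J\ms K$. From $\widetilde Q^\ast\widetilde P=0$ we get $\widetilde Q^\ast\ms J\ms K=-\ms Q^\ast(\square)\ms Z$ up to higher degrees. Right multiplication by $\ms K_0$ is injective. So $\widetilde Q^\ast\ms J$ vanishes in degrees $<j$, and $\ms Q^\ast(\square)\ms Z=-(\widetilde Q^\ast\ms J)_j\,\ms K_0$. Thus $\ms Q^\ast$ annihilates the class of each column of $\ms Z$ in the above module, where $\mu_0$ is the squared mass of that column. By Proposition \ref{prop:vacuum} c) and flatness,
\begin{equation}\label{eqn:step}
\ms Z=-\ms P(\square)\,\ms E_j+\ms j(\square)\,\ms W_j+\ms J_j\,\ms K_0
\end{equation}
for some $\ms E_j,\ms J_j$ and some $\ms W_j$ with entries in $\cB_j$. By \eqref{eqn:reduce} and $\ms j\ms K_0=\ms P\ms e$, we may take these entries in $\cB_j^{\mathrm{red}}$. This completes the induction.

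For $j=1$ we have $\ms Z=\widetilde P_1\ms e$. We carry out the step separately for each term of \eqref{eqn:linearwave}, using only its own profile and replacing $\cD$ by $\ee^{m\theta\cdot x}\,\bbC[\partial_x]$. Apply \eqref{eqn:step} to a plane wave with momentum $T_{\bp}\,p(\mu_0)$ and polarization in $\cW_{\mu_0}$. Take for the profile the exponential that puts the outgoing momentum on the shell $\mu_0'$, and pair with $e'\in\ker\ms P(\mu_0')$. The terms with $\ms E_1$ and $\ms J_1$ drop out. By \eqref{eqn:je}, \eqref{eqn:vertex} and covariance, the symbol of the coefficient of the profile in $\ms W_1$ is $\ee^{m\theta\cdot x}\,\cV_\theta(T_{\bp}^{-1}\varepsilon)$, where $\varepsilon$ is the tensor in \eqref{eqn:linearwave}. Since $T_{\bp}^{-1}n=n$ and $T_{\bp}^{-1}\be_2=\be_2-p_2\,n$, this gives \eqref{eqn:AB}.
\end{proof}

Now insert the profiles $(\epsilon\rho,\epsilon\sigma)$ and treat $k$ as a real formal variable. We work with power series in $\epsilon$ whose coefficients are Laurent series in $k^{-1}$. The notation $O(k^d)$ means that no higher power of $k$ occurs. With $\ms C_0:=\ms m^2-\Delta$ we have
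\[
\ms K=-2ik\,(\partial_u+i\cH),\qquad \cH=\frac1{2k}\Big(\ms C_0+\sum_{j\geq1}\epsilon^j\,\ms W_j\Big).
\]
Let $U_0(u)=\exp(-iu\,\ms C_0/2k)$, and let $U$ be the Dyson series that solves $i\partial_uU=\cH U$ with $U=U_0$ for $u\leq-1$. For $u\geq1$ it equals $U_0\,S$, where
\[
S=1+\sum_{j\geq1}\epsilon^jS_j
\]
is the \emph{formal scattering operator}. All its coefficients are matrix differential operators in $x$.

\begin{lem}\label{lem:unitary}
We have $S^\ast S=1$ on $C_{\mathrm c}^\infty(\bbR^{D-2},\cW)$. The matrices $\ms M_\theta$ are Hermitian.
\end{lem}
\begin{proof}
Let $\psi=L\ms EU\xi$ and $\psi'=L\ms EU\xi'$, which are annihilated by $P_\epsilon$. Let $\chi(u)$ be a real test function that equals $1$ near $[-1,1]$. Then $P_\epsilon(\chi\psi)=-2ikL\,\ms j(\square)(\chi'U\xi)$ is supported in $|u|>1$. Integrating over $u$ and $x$ and using \eqref{eqn:je}, we find
\[
0=\langle\psi',P_\epsilon(\chi\psi)\rangle=-2ik\int\chi'(u)\,\langle U\xi',U\xi\rangle\,\dd u=-2ik\,\big(\langle\xi',\xi\rangle-\langle S\xi',S\xi\rangle\big).
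\]
For $F=\ee^{m\theta\cdot x}$ and $\int\rho\neq0$, the skew-adjointness of $S_1=-\frac i2k\,(\int\rho)\,\ms A+O(1)$ gives the second claim.
\end{proof}

We call real profiles \emph{$r$-balanced} if $\rho=2R'$, where $R$ and $\sigma$ are $r$-th derivatives of functions in $C_{\mathrm c}^\infty(-1,1)$. In this case the substitution $U\mapsto\ee^{i\epsilon kR\ms A}U$ does not change $S$, and it replaces $\cH$ by
\begin{equation}\label{eqn:Htilde}
\widetilde\cH=\frac1{2k}\,\exp(i\epsilon kR\,\ad_{\ms A})\Big(\ms C_0+\epsilon k\sigma\,\ms C_1+\sum_{j\geq2}\epsilon^j\,\ms W_j\Big),\qquad \ms C_1:=\ms B .
\end{equation}
The term of order $\epsilon$ is linear in $R$ and $\sigma$ and independent of $k$. In $S_1$, the coefficient of $k^{-a}$ involves only their $a$-th moments. Hence
\begin{equation}\label{eqn:S1}
S_1=O(k^{-r}).
\end{equation}

\section{\label{sec:disp}Dispersive bounds}
From now on the waves of $\iota$ are assumed to be causal and ghost-free, and $\phi$ is a completion as in Definition \ref{def:consistent}. Fix an interval $I\subset\bbR$ and a ball $\mathbb B\subset\bbR^{D-2}$, both open and centered at $0$, such that $(\pm2+I)\times I\times\mathbb B\subset K_\pm$. The next result transfers our hypotheses to the formal operator $S$.

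\begin{propo}\label{prop:disp}
For all sufficiently large $r$, all $r$-balanced profiles and all $\xi\in C^\infty_{\mathrm c}(\mathbb B,\cW)$, the following holds. Let $(j,l)$ be $(2,0)$, $(3,1)$ or $(4,1)$. Suppose that $S_a=O(k^{a-1})$ for $2\leq a<j$, and that $\langle\xi,S_j\xi\rangle=\beta\,k^d+O(k^{d-1})$.
\begin{itemize}
\item[a)] If $d\geq2l+2$, then $\beta=0$.
\item[b)] If $l=1$ and $d=3$, then $\beta\in i\,[0,\infty)$.
\end{itemize}
\end{propo}
\begin{proof}
We normalize $\|\xi\|_{L^2}=1$. The letter $M$ denotes an integer that may be increased finitely many times. It depends on the theory, the completion and $N$, but not on $r$, $\xi$ or the profiles. Constants $C$ may depend on everything except $\epsilon$ and the frequency $\kappa$. We write $\langle\kappa\rangle=(1+\kappa^2)^{1/2}$.

\emph{Step 1: A holomorphic function.} Choose real $\chi_\pm\in C^\infty_{\mathrm c}(\pm2+I)$ with $\int u^a\chi_\pm\,\dd u=\delta_{a0}$ for $0\leq a<r$. For large $r$,
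\[
f_\pm:=k^rL\,\ms j(\square)\,(\chi_\pm\xi)
\]
is a polynomial in $k$ of degree at most $r+M$, with coefficients depending on $(u,x)$. Applying it with $k=i\partial_v$ to $\varphi\in C^\infty_{\mathrm c}(I)$ gives a source $f_\pm[\varphi]$ in $K_\pm$. Fix $\varphi$ with $\|\varphi\|_{L^2}=1$, put $\varphi_\kappa=\ee^{-i\kappa v}\varphi$ and define
\[
b(\epsilon,\kappa):=\big(f_+[\varphi_{\bar\kappa}],f_-[\varphi_\kappa]\big)_\epsilon .
\]
By (iii), the form $(f_+[\,\cdot\,],f_-[\,\cdot\,])_\epsilon$ has a distribution kernel. By (ii), this kernel is supported in $v_+-v_-\geq-c\epsilon^2$. So $b(\epsilon,\cdot)$ is the Fourier-Laplace transform of a distribution with compact support in $[-c\epsilon^2,\infty)$. Hence $\ee^{ic\epsilon^2\kappa}\,b(\epsilon,\kappa)$ is entire and polynomially bounded for $\Im\kappa\geq0$.

\emph{Step 2: Its size.} For a polynomial $Z(k)$, let $Z^\varphi(\kappa):=\int|\widehat\varphi(k)|^2\,Z(\kappa+k)\,\dd k/2\pi$. This operation preserves degrees, leading coefficients and reality. Let $b_a$ be its result on the polynomial part of $k^{2r}\langle\xi,S_a\xi\rangle$, with $S_0=1$. For real $\kappa$, we apply (i) and the Cauchy-Schwarz inequality. The two diagonal terms are those of the vacuum, given by \eqref{eqn:energyflat}. Since $|\widehat\chi_\pm(\omega)|^2\leq1+C|\omega|^r$ and $\omega=(\bp^2+\mu_0)/2k$, we obtain
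\begin{equation}\label{eqn:size}
|b(\epsilon,\kappa)|\leq b_0(\kappa)+C\langle\kappa\rangle^{r}.
\end{equation}

\emph{Step 3: Its expansion.} The formal series
\[
\Psi(u)=\frac i{2k}\,U(u)\int_{-\infty}^u\chi_-(u')\,U_0(u')^{-1}\xi\,\dd u'
\]
solves $\ms K\Psi=\chi_-\xi$. So $\psi:=k^rL\ms E\Psi$ solves $P_\epsilon\psi=f_-$, by Proposition \ref{prop:normal}. Put $\xi_\pm=\int\chi_\pm U_0^{-1}\xi\,\dd u=\xi+O(k^{-r})$. Integrating over $(u,x)$ and using \eqref{eqn:je}, we find
\begin{equation}\label{eqn:formalpair}
-2ik\,\langle f_+,\psi\rangle=k^{2r}\,\langle\xi_+,S\,\xi_-\rangle .
\end{equation}
Let $\widetilde\psi$ arise from $\psi$ by dropping all negative powers of $k$ and all powers of $\epsilon$ above $N+4$. It has degree at most $r+M$ in $k$, because only finitely many $\ms E_a$ and $\ms W_a$ enter. Moreover,
\[
P_\epsilon\widetilde\psi=f_-+g,\qquad g=g'+\epsilon^{N+5}g'',
\]
where $g'$ and $g''$ are polynomials in $(\epsilon,k)$ of degrees at most $M$ and $r+M$ in $k$. The smooth field $\widetilde\psi[\varphi_\kappa]$ is supported in $J^+(K_-)$. So \eqref{eqn:green} gives, for real $\kappa$,
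\[
b(\epsilon,\kappa)=-2i\,\big\langle f_+[\varphi_\kappa],k\widetilde\psi[\varphi_\kappa]\big\rangle+2i\,\big\langle\Lambda^-_\epsilon f_+[\varphi_\kappa],k\,g[\varphi_\kappa]\big\rangle .
\]
By \eqref{eqn:formalpair}, the first term is $\sum_{a\leq N+4}\epsilon^ab_a(\kappa)$ up to an error bounded by $C\langle\kappa\rangle^{r+M}$. In the second term we insert a cutoff that equals $1$ near the compact set $J^+(K_-)\cap J^-(K_+)$ and use (iii). For $j\leq4$, this yields
\begin{equation}\label{eqn:expansion}
\Big|b(\epsilon,\kappa)-\sum_{a=0}^j\epsilon^ab_a(\kappa)\Big|\leq C\Big(\epsilon^{j+1}\langle\kappa\rangle^{2r+M}+\epsilon^{-M}\langle\kappa\rangle^{r+M}\Big).
\end{equation}

\emph{Step 4: Conclusion.} The function $\ee^{ic\epsilon^2\kappa}b$ also satisfies \eqref{eqn:size} and \eqref{eqn:expansion}, with the coefficients
\[
b_0,\qquad b_1,\qquad b_2+ic\kappa\,b_0,\qquad b_3+ic\kappa\,b_1,\qquad b_4+ic\kappa\,b_2-\tfrac12c^2\kappa^2\,b_0 .
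\]
By \eqref{eqn:S1}, $b_1$ has degree at most $r$. By Lemma \ref{lem:unitary},
\[
S_2+S_2^\ast=-S_1^\ast S_1,\qquad S_3+S_3^\ast=-S_1^\ast S_2-S_2^\ast S_1 .
\]
So the coefficients of orders $1,\dots,j-1$ have degree at most $2r+2l$, and their real parts have degree at most $r+1$. In both a) and b), the coefficient of order $j$ is $\beta\kappa^{2r+d}$ plus lower powers. The claims now follow from Lemma \ref{lem:sumrule}.
\end{proof}

We use this to remove the unknown terms $\ms W_2,\ms W_3,\ms W_4$ as far as necessary.

\begin{propo}\label{prop:fourth}
Over $\mathbb B$, we have $\ms W_j=k^j\sigma^j\,\ms C_j$ for $j=2,3,4$, with $\ms C_j\in\mathrm{End}(\cW)\otimes\cD$. For large $r$ and all $r$-balanced profiles, the operator
\begin{equation}\label{eqn:fourth}
\sum_{a=0}^4\frac{i^{4-a}}{(4-a)!}\,\Big(\int R^{4-a}\sigma^a\,\dd u\Big)\ \ad_{\ms A}^{4-a}\,\ms C_a
\end{equation}
is negative semidefinite on $C^\infty_{\mathrm c}(\mathbb B,\cW)$.
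\end{propo}
\begin{proof}
All operators are local in $x$, so we may restrict them to $\mathbb B$. Let $2\leq j\leq4$ and assume the first claim in degrees $2,\dots,j-1$. For $a<j$, the coefficient of $\epsilon^a$ in \eqref{eqn:Htilde} is then proportional to $k^{a-1}$, so $S_a=O(k^{a-1})$. Suppose that the part of $\ms W_j$ of highest weight is $k^w\,\ms T$, with $w>j$. The Dyson series gives
\[
S_j=-\tfrac i2\,k^{w-1}\int\ms T\,\dd u+O(k^{w-2}).
\]
Proposition \ref{prop:disp} a) shows that $\langle\xi,\int\ms T\,\dd u\ \xi\rangle=0$ for all $\xi$, except when $(j,w)=(3,4)$. In that case we reach the same conclusion by applying b) to both $(\rho,\sigma)$ and $(-\rho,-\sigma)$. Hence $\int\ms T\,\dd u=0$.

So each coefficient $Z\in\cP^{\mathrm{red}}_{j,w}$ of $\ms T$, at any point of $\mathbb B$, has vanishing integral on all $r$-balanced profiles. Varying the profiles gives
\[
\partial^{r+1}(\delta Z/\delta\rho)=0=\partial^r(\delta Z/\delta\sigma).
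\]
These are identities in $\cP$, because balanced profiles have arbitrary jets at a point. As $\partial$ is injective in degree $j-1\geq1$, both variational derivatives vanish. By Euler's identity, $jZ$ equals $\rho\,\delta Z/\delta\rho+\sigma\,\delta Z/\delta\sigma$ modulo $\partial\cP$. Thus $Z\in\partial\cP\cap\cP^{\mathrm{red}}=0$, which is a contradiction. So only the weight $w=j$ occurs, and this is the first claim.

It follows that $S_4$ equals $-\frac i2k^3$ times the operator \eqref{eqn:fourth}, up to $O(k^2)$. The second claim is then Proposition \ref{prop:disp} b).
\end{proof}

\section{\label{sec:main}Couplings of massive spin-$2$ particles}
It remains to draw the algebraic consequences of \eqref{eqn:fourth}. We repeatedly use that, for a Hermitian matrix $\ms H$, the map $\ad_{\ms H}$ is diagonalizable. So $\ad_{\ms H}^a\ms Z=0$ implies $[\ms H,\ms Z]=0$.

\begin{lem}\label{lem:commute}
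The matrix $\ms M$ commutes with $\ms m^2$, with $\ms N$ and with the transverse rotations $SO(D-2)$.
\end{lem}
\begin{proof}
Take $F=\ee^{mx^1}$, so that $\ms A=\ee^{mx^1}\ms M$. Then $\ad_{\ms A}^2\Delta=2m^2\ms A^2$ commutes with $\ms A$, and
\[
\ad_{\ms A}^4\,\ms C_0=\ee^{4mx^1}\,\ad_{\ms M}^4\,\ms m^2,\qquad \ad_{\ms A}^3\,\ms C_1=\ee^{4mx^1}\,\ad_{\ms M}^3\,\ms N .
\]
For $\sigma=0$ and $R\neq0$, Proposition \ref{prop:fourth} says that $\ad_{\ms M}^4\ms m^2$ is negative semidefinite. It is a commutator on the finite-dimensional space $\cW$, so its trace is zero. Hence it vanishes, and $[\ms M,\ms m^2]=0$.

Next take $\sigma=s\,\partial_u^{2r}(R^3)$ with $s\in\bbR$. Then $\int R^3\sigma\,\dd u$ is a non-zero multiple of $s$. The operator \eqref{eqn:fourth} is a semidefinite polynomial in $s$ that vanishes at $s=0$, so its linear term is zero. This gives $[\ms M,\ms N]=0$.

Finally take $\sigma=0$ and $F=\ee^{mx^1}+\ee^{m\theta\cdot x}$. The operator $\ad_{\ms A}^4\ms C_0$ has order at most one, with principal part $2\sum_i\ad_{\ms A}^3(\partial_i\ms A)\,\partial_i$. The principal symbol is both odd and semidefinite, so it vanishes. At $x=0$ we obtain
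\[
0=[\ms A,\partial_i\ms A]=m\,(\theta^i-\delta^i_1)\,[\ms M,\ms M_\theta].
\]
By covariance, $\ms M_{g\be_1}=g\,\ms M\,g^{-1}$ for $g\in SO(D-2)$. Differentiating at $g=1$ gives $\ad_{\ms M}^2\,\mf r=0$ for every $\mf r\in\mf{so}(D-2)$, which proves the last claim.
\end{proof}

\begin{theo}\label{thm:main}
Consider a field theory in dimension $D\geq4$ with a stable vacuum, and let $\iota$ be a massive spin-$2$ field whose waves are causal and ghost-free. Then $\ms M$ preserves each $\cW_{\mu_0}$, commutes with its little group, and vanishes on all particles of spin greater than $1$. Consequently, the three-point amplitude of $\iota$ with two particles vanishes unless they have the same mass and both have spin at most $1$.
\end{theo}
\begin{proof}
The first claim is part of Lemma \ref{lem:commute}. Fix $\mu_0$ and consider \eqref{eqn:vertex} with $\theta=\be_1$ and $\mu_0'=\mu_0$. Thus $p=\bar n+\frac{\mu_0}2n$ and $q=-im\,\be_1-\frac{m^2}2n$. Put
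\[
z_0=\bar n-\tfrac{\mu_0}2\,n,\qquad z=z_0-\tfrac{im}2\,\be_1,\qquad z'=T_{\bq}^{-1}z=z_0+\tfrac{im}2\,\be_1 .
\]
The vector $z$ is orthogonal to $p$ and $q$. Let $a\wedge b$ denote the Lorentz generator $\zeta\mapsto(b\cdot\zeta)\,a-(a\cdot\zeta)\,b$, and define
\[
\mf y=z_0\wedge\be_2,\qquad \mf r=\be_1\wedge\be_2,\qquad \mf x=z\wedge\be_2=\mf y-\tfrac{im}2\,\mf r,\qquad \mf x'=T_{\bq}^{-1}\,\mf x\,T_{\bq}=\mf y+\tfrac{im}2\,\mf r .
\]
All four lie in the complexified Lie algebra of the little group of $p$. Since $\ee^{s\mf x}$ fixes $p$ and $q$, covariance of $\Gamma$ gives on $\cW_{\mu_0}$
\begin{equation}\label{eqn:angular}
\cV_{\be_1}(n_s\otimes n_s)=\ee^{s\mf x'}\,\ms M\,\ee^{-s\mf x},\qquad n_s:=\ee^{s\mf x}n=n+\gamma'(s)\,\be_2+\gamma(s)\,z .
\end{equation}
Here $\gamma(s)=(1-\cos\Omega s)/\Omega^2$ with $\Omega^2=z^2=\mu_0-m^2/4$, and $\gamma(s)=s^2/2$ if $\Omega=0$.

Differentiate \eqref{eqn:angular} at $s=0$ and use $[\ms M,\mf r]=0$. This shows that the block of $\ms N$ on $\cW_{\mu_0}$ is $[\mf y,\ms M]+im\,\mf r\,\ms M$. As $\ms M$ commutes with this block, we get $\ad_{\ms M}^2\,\mf y=0$ and hence $[\ms M,\mf y]=0$. The element $\mf y$ and $\mf{so}(D-2)$ generate the Lie algebra of the little group, which proves the second claim.

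Now let $\cW'\subseteq\cW_{\mu_0}$ be an eigenspace of $\ms M$ with non-zero eigenvalue. We compress \eqref{eqn:angular} to $\cW'$, take the trace, and keep the part that is even in $s$. Since $\gamma'^2=2\gamma-\Omega^2\gamma^2$, the left-hand side becomes a polynomial in $\gamma$ of degree at most $2$. On the right-hand side, $\ee^{s\mf x'}\ee^{-s\mf x}$ has the trace of a rotation by a complex angle $\alpha$ with
\begin{equation}\label{eqn:angle}
\cos\tfrac\alpha2=1+\tfrac{m^2}4\,\gamma(s).
\end{equation}
For $\mu_0>0$, this is the composition law in the complexified $SO(3)$ generated by $\mf y$ and $\mf r$, which reads
\[
\cos\tfrac\alpha2=\cos^2\tfrac{\Omega s}2+\frac{z\cdot z'}{\Omega^2}\,\sin^2\tfrac{\Omega s}2,\qquad z\cdot z'=\Omega^2+\tfrac{m^2}2 .
\]
For $\mu_0=0$, the generator $\mf y$ is nilpotent and skew-adjoint on $\cW_0$, so it acts trivially. Then $\alpha=ims$, and \eqref{eqn:angle} holds again.

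The right-hand side thus becomes a non-zero multiple of $\sum_\nu\cos(\nu\alpha)$, where $i\nu$ runs through the eigenvalues of $\mf r$ on $\cW'$. By \eqref{eqn:angle} and the Chebyshev formula, $\cos(\nu\alpha)$ is a polynomial in $\gamma$ of degree $2|\nu|$ with positive leading coefficient. As $\gamma$ is not constant, all $|\nu|$ are at most $1$. This proves the third claim. The statement about amplitudes follows from Lemma \ref{lem:block}.
\end{proof}

\begin{cor}\label{cor:gravity}
Consider a generally covariant field theory of a metric $g=\eta+h$ and finitely many tensor fields $\Phi$, with stable vacuum $(h,\Phi)=0$. Assume that $(h,0)$ solves the linearized field equations whenever $h$ solves the linearized Einstein vacuum equations. If the waves of every massive spin-$2$ field are causal and ghost-free, then the theory contains no massive spin-$2$ particle.
\end{cor}
\begin{proof}
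Suppose that $e$ is a polarization of such a particle at $p=p(m^2)$, with $(e,e)_\cW>0$. Let $e_1=(n\otimes n,0)\in V$. The constant field $\epsilon e_1$ is obtained from the vacuum by a unimodular linear change of coordinates. So the symbol of $P[\epsilon e_1]$ at $p$ has the form $G_\epsilon^\ast\,P_0(p_\epsilon)\,G_\epsilon$, with $G_0=1$, $p_0=p$ and $-p_\epsilon^2=m^2+\epsilon\,(n\cdot p)^2$. Differentiating in $\epsilon$ gives
\[
\langle e,\Gamma(e_1,0;p)\,e\rangle=-(e,e)_\cW\neq0 .
\]
By continuity, $\langle e,T_{\bq}^{-1}\,\Gamma(e_1,q;p)\,e\rangle\neq0$ for $q=(0,0,\bq)$ with $\bq\neq0$ small, complex and null. For such $q$ we have $T_{\bq}\,p=p+q$, and $e_1\in\ker P_0(q)$ by assumption. We have found a non-zero three-point amplitude of a massive spin-$2$ field with two particles of the different masses $0$ and $m$. This contradicts Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
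Theorem \ref{thm:main} applies to the massive gravity of \cite{dRGT} around Minkowski spacetime, whose three-point amplitude is non-zero \cite{HJR}. Corollary \ref{cor:gravity} applies to the models of \cite{HR,HinR} around a common flat metric, and to generally covariant finite truncations of Kaluza-Klein theory. All of them therefore violate one of our hypotheses, including the special models that pass the shock wave test. Finitely many additional fields or higher-derivative terms cannot repair this, as long as the self-interaction or the coupling to gravity remains.

The couplings to spin at most $1$ cannot be excluded under our hypotheses, by Example \ref{ex:sharp}. The two familiar theories in which massive spin-$2$ particles do interact causally each miss an assumption. Kaluza-Klein theory has infinitely many fields, and quadratic gravity \cite{Stelle} has negative energy.
\end{rem}

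\begin{rem}
We close by stating what has not been proven. The theorem concerns classical theories with a Poincar\'e invariant vacuum, and it treats the Lagrangian as exact. It does not forbid the use of massive gravity as an effective theory. It also gives no estimate for the mass scale of the tower, which is the quantitative part of the conjecture in \cite{KLP}. In the absence of gravity, it says nothing about a massive spin-$2$ particle whose self-interactions start at quartic order. Finally, condition (iii) of Definition \ref{def:consistent} is a regularity assumption, and we do not know whether it follows from the other conditions.
\end{rem}

\appendix

\section{\label{app:technical}Technical details for Proposition \ref{prop:disp}}
The following lemma is a dispersion relation with $2r+2l$ subtractions. The real part of a polynomial is taken coefficient-wise.

\begin{lem}\label{lem:sumrule}
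Let $j,M\geq1$, $l\geq0$ and $r\geq M(M+j+1)$ be integers. Let $b_0,\dots,b_j$ be polynomials such that
\begin{itemize}
\item $b_0$ is real of degree $2r$,
\item $b_1,\dots,b_{j-1}$ have degree at most $2r+2l$ and real parts of degree at most $r+M$,
\item $b_j(\kappa)=\beta\kappa^{2r+d}+\text{lower powers}$, with $d>2l$.
\end{itemize}
For small $\epsilon>0$, let $b(\epsilon,\cdot)$ be entire and polynomially bounded on the closed upper half plane. Assume that, for real $\kappa$ and uniformly in $\epsilon$, it satisfies \eqref{eqn:expansion} and
\[
|b(\epsilon,\kappa)|\leq b_0(\kappa)+C\langle\kappa\rangle^{r+M}.
\]
Then $\beta=0$ if $d\geq2l+2$, and $\beta\in i\,[0,\infty)$ if $d=2l+1$.
\end{lem}
\begin{proof}
We use the Phragm\'en-Lindel\"of principle in the following form. If an entire function is polynomially bounded on the closed upper half plane, then a bound $A\,|z+i|^a$ on the real axis extends to this half plane with the same constant.

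Fix $\zeta$ with $\Im\zeta>0$ and $0<\delta<|\zeta|$. The function
\[
\Theta(z):=\frac1{(z^2+\delta^2)^{r+l}\,(z-\zeta)(z-\bar\zeta)}
\]
is positive on $\bbR$. For $\lambda\geq1$ and entire $g$, let $I_\lambda(g):=\oint\Theta(z)\,g(\lambda z)\,\dd z$, where the contour is a fixed positively oriented loop around $i\delta$ and $\zeta$ in the upper half plane. If $g(z)=O(|z|^{2r+2l})$ in this half plane, the contour can be deformed to the real axis. This applies to $b(\epsilon,\cdot)$ and to $b_0,\dots,b_{j-1}$. By positivity of $\Theta$,
\[
\Re I_\lambda\big(b(\epsilon,\cdot)-b_0\big)\leq C\lambda^{r+M},\qquad |\Re I_\lambda(b_a)|\leq C\lambda^{r+M}\quad\text{for }1\leq a<j .
\]
Let $g_\epsilon$ be the remainder in \eqref{eqn:expansion}. For real $z$, and hence on the contour,
\[
|g_\epsilon(\lambda z)|\leq C\,\big(\epsilon^{j+1}\lambda^{2r+M}+\epsilon^{-M}\lambda^{r+M}\big)\,|z+i|^{2r+M}.
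\]
Combining these estimates and dividing by $\epsilon^j$, we obtain
\[
\Re I_\lambda(b_j)\leq C\,\big(\epsilon\,\lambda^{2r+M}+\epsilon^{-M-j}\lambda^{r+M}\big).
\]
For $\epsilon=\lambda^{-M}$, the right-hand side is at most $C\lambda^{2r}$ by the choice of $r$. Dividing by $\lambda^{2r+d}$ and letting $\lambda\to\infty$ gives
\[
\Re\Big(\beta\oint\Theta(z)\,z^{2r+d}\,\dd z\Big)\leq0 .
\]
Now let $\delta\to0$. The residue at $i\delta$ is $O(\delta^{\,d-2l+1})$, and the contribution of $\zeta$ to the integral tends to $\pi\,\zeta^{d-2l}/\Im\zeta$. So $\Re(\beta\,\zeta^{d-2l})\leq0$ whenever $\Im\zeta>0$. If $d-2l\geq2$, the powers $\zeta^{d-2l}$ are dense in $\bbC$, hence $\beta=0$. If $d-2l=1$, the inequality says that $\beta\in i\,[0,\infty)$.
\end{proof}

\end{document}
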